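\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mix}{mix}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Optimal rates for cellular mixing with bounded palenstrophy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
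A passive scalar is stirred in the unit square by an incompressible velocity field bounded in $\dot W^{s,p}$, with $s>1$ and $1\le p\le\infty$. The field is \emph{cellular} if at time $t$ it moves particles only within the cells of a grid of mesh $\ell(t)$. Crippa and Schulze proved a polynomial lower bound on the mixing scales when the tracer is not mixed much below the cell size, and later excluded exponential decay without this restriction. We determine the optimal rate. For every schedule of cell sizes that permits mixing at all, it is $\exp(-\int_0^t\ell^{s-1})$, up to constants in the exponent, for both the geometric and the functional mixing scale. For geometric time steps this is in general a \emph{stretched exponential}. We also show that for $s>1+1/p$ and binary data of finite perimeter, polynomial lower bounds hold without any cellular structure.
\end{abstract}

\maketitle
\tableofcontents

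\section{Introduction}

Let $u$ be a time-dependent divergence-free velocity field on $\R^2$ that vanishes outside the square $\cQ=(-\frac12,\frac12)^2$. A tracer with bounded, mean-free initial datum $\bar\rho$, also zero outside $\cQ$, evolves according to
\begin{equation}\label{cauchy}
\partial_t\rho+\operatorname{div}(u\rho)=0,\qquad \rho(0)=\bar\rho .
\end{equation}
The problem of \emph{optimal mixing} is to find how quickly the geometric mixing scale $\cG(\rho(t))$, which goes back to Bressan \cite{Bre}, or the functional mixing scale $\|\rho(t)\|_{\dot H^{-1}}$ can be driven to zero while a norm of $u$ stays bounded. We write $\mix(\rho(t))$ for either of them.

Under a bound in $\dot W^{1,p}$ with $p>1$ (an \emph{enstrophy} constraint), the decay is at most exponential. This is due to Crippa and De Lellis \cite{CDL}, Iyer, Kiselev and Xu \cite{IKX}, and Seis \cite{Seis}. It fails for $p=1$, as Bou-Rabee and Cooperman \cite{BC} have recently shown. The exponential rate is reached by the examples of Yao and Zlato\v s \cite{YZ} and of Alberti, Crippa and Mazzucato \cite{ACM}. These examples are \emph{cellular}: during a time interval $[T_n,T_{n+1})$, particles stay in the cells of a grid of mesh $\lambda^n$.

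We consider a bound in $\dot W^{s,p}$ with $s>1$ (a \emph{palenstrophy} constraint). Exponential mixers are known here too: those of Elgindi and Zlato\v s \cite{EZ} for a limited range of $(s,p)$, and smooth random flows on the torus \cite{BBP,BCG}. They are not cellular. For cellular flows with $p>1$ and $T_n=\sum_{i<n}\tau^i$, Crippa and Schulze \cite{CS1} proved
\begin{equation}\label{old}
\cG(\rho(T_n))\ge cT_n^{-\frac1{s-1}},\qquad \|\rho(T_n)\|_{\dot H^{-1}}\ge cT_n^{-\frac2{s-1}},
\end{equation}
assuming that at time $T_n$ every cell contains an unmixed ball of radius comparable to $\lambda^n$. In \cite{CS2} they allowed arbitrary time steps and arbitrarily fine mixing inside the cells, and proved that the decay is still not exponential. That result gives no rate, and the known cellular examples mix only polynomially. We close this gap.

\medskip\noindent\textbf{Main Result.} Let $\ell(t)$ be the cell size at time $t$ and let $\Lambda(t)=\int_0^t\ell(r)^{s-1}\,dr$. For all $s>1$ and $1\le p\le\infty$, every cellular flow with bounded palenstrophy satisfies
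\[
\mix(\rho(t))\ge c\,e^{-C\Lambda(t)}\qquad\text{for all }t .
\]
Mixing is impossible unless $\Lambda(T_n)$ grows at least linearly in $n$. Whenever it does, some cellular flow with bounded palenstrophy and some binary datum satisfy $\mix(\rho(t))\le C e^{-c\Lambda(t)}$ for all $t$.

\medskip
For the time steps of \cite{CS1} with $\tau>\lambda^{1-s}$, the optimal rate is therefore $\exp(-ct^\gamma)$ with an explicit $\gamma\in(0,1)$. With other time steps, every sub-exponential rate can be beaten. Under the hypotheses of \cite{CS1}, we also improve the exponent $2/(s-1)$ in \eqref{old} to $1/(s-1)$.

Our second result goes in another direction. If $s>1+1/p$ and $\bar\rho$ is, for instance, a binary datum of finite perimeter, then \emph{every} velocity field with bounded palenstrophy mixes at most polynomially. For $s=p=2$ the lower bounds are $t^{-2}$ for $\cG$ and $t^{-3}$ for the $\dot H^{-1}$ norm. The obstruction is the layer along $\partial\cQ$. The slowing effect of no-slip walls was described by Gouillart \emph{et al.} \cite{Gou}, and a conditional algebraic bound appears in \cite[Section 5]{IKX}.

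The lower bound in the Main Result comes from the Lusin--Lipschitz estimate of \cite{CDL} and a Poincar\'e inequality on the cells, which are also the tools of \cite{CS1,CS2}. Most of the work lies in the matching examples. Their building block is a random flow. As in \cite{DKK,BBP,BCG}, we control it through the motion of pairs of particles; see \cite{DD} for related spectral gaps on closed manifolds. The exclusion of invariant measures on directions in Lemma~\ref{disc} follows an idea of Furstenberg \cite{Fur}.

Sections~\ref{s:scales} and~\ref{s:cell} contain the definitions, and Section~\ref{s:main} the precise statements. The lower bound is proved in Section~\ref{s:cost}. The building blocks are constructed in Section~\ref{s:blocks} and assembled in Section~\ref{s:constr}. Section~\ref{s:wall} treats the wall, and two elementary lemmas are proved in Appendix~\ref{s:app}.

\section{Mixing scales and tilings}\label{s:scales}

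Throughout, we normalize $\|\bar\rho\|_\infty=1$ and fix an accuracy parameter $\kappa\in(0,1)$. In this section $\rho$ is mean-free, vanishes outside $\cQ$, and satisfies $\|\rho\|_\infty=1$.

\begin{definition}[Mixing scales]
The \emph{geometric mixing scale} $\cG(\rho)$ is the infimum of the radii $\epsilon>0$ such that $|\fint_{B(x,\epsilon)}\rho|\le\kappa$ for all $x\in\R^2$. The \emph{functional mixing scale} is
$\|\rho\|_{\dot H^{-1}}=\sup\{\int\rho\xi:\|\nabla\xi\|_{L^2(\R^2)}\le1\}$.
\end{definition}

\begin{definition}[Tiling]
If $1/h$ is a positive integer, $\cT_h$ is the partition of $\cQ$ into open squares of side $h$. The center of a tile $Q$ is denoted by $x_Q$.
\end{definition}

Upper bounds will be expressed through $\|\rho\|_\flat=\sup\{\int_\cQ\rho\xi:\|\nabla\xi\|_{L^1(\cQ)}\le1\}$, which controls both scales.

\begin{lemma}\label{upper}
\begin{itemize}
\item[(i)] $\|\rho\|_{\dot H^{-1}}\le\|\rho\|_\flat$ and $\cG(\rho)\le 2\|\rho\|_\flat/\kappa$.
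\item[(ii)] If $|\fint_Q\rho|\le5h$ for all $Q\in\cT_h$, then $\|\rho\|_\flat\le Ch$.
\end{itemize}
\end{lemma}

Lower bounds for both scales will come from a single test function.

\begin{lemma}\label{lower}
\begin{itemize}
\item[(i)] If $\eta>0$ and $\psi\in W^{1,1}\cap H^1(\R^2)$ satisfies
\begin{equation}\label{test}
\int\rho\psi\ge\kappa\|\psi\|_1+\eta,
\end{equation}
then $\cG(\rho)\ge\eta/\|\nabla\psi\|_1$ and $\|\rho\|_{\dot H^{-1}}\ge\eta/\|\nabla\psi\|_2$.
\item[(ii)] Let $B_i\subset\cQ$ be disjoint balls of radius at least $r$ with $|\fint_{B_i}\rho|\ge\kappa'>\kappa$. Then \eqref{test} holds with $\eta=\frac12(\kappa'-\kappa)\sum|B_i|$, for some $\psi$ that vanishes outside the balls and satisfies $|\psi|\le1$ and $\Lip\psi\le4/((\kappa'-\kappa)r)$.
\end{itemize}
\end{lemma}

\section{Cellular mixing with an arbitrary schedule}\label{s:cell}

Fix $s>1$ and $1\le p\le\infty$, and put $m=\lceil s\rceil$. For integer $s$ the seminorm of $\dot W^{s,p}$ is $\|\nabla^su\|_p$. Otherwise it is the Gagliardo seminorm of order $s-m+1$ of $\nabla^{m-1}u$, or the H\"older seminorm if $p=\infty$.

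We call $u$ \emph{$U$-admissible} if it is divergence-free, vanishes outside $\cQ$, and satisfies $\|u(t)\|_{\dot W^{s,p}(\R^2)}\le U$ for a.e.\ $t$. Such a field is bounded in $W^{1,q}$ for some $q>1$. By \cite{DL} it has a measure-preserving flow $X_t$, and $\rho(t)=\bar\rho\circ X_t^{-1}$ is the unique bounded solution of \eqref{cauchy}.

\begin{definition}[Schedule]
Let $1/\lambda\ge2$ be an integer. A \emph{schedule} is a nondecreasing sequence $T_n\in[0,\infty]$ with $T_0=0$ and with $T_n<T_{n+1}$ whenever $T_n$ is finite. We call $[T_n,T_{n+1})$ the $n$-th \emph{generation}, set $\ell(t)=\lambda^n$ on it, and define
\[
T_\infty=\lim_{n\to\infty} T_n,\qquad \Lambda(t)=\int_0^t\ell(r)^{s-1}\,dr,\qquad \mu=\liminf_{n\to\infty}\frac{\Lambda(T_n)}n\in[0,\infty].
\]
\end{definition}

\begin{definition}[Cellular velocity field]
An admissible field on $[0,T_\infty)$ is \emph{cellular} if, for every $n$ and a.e.\ $t\in[T_n,T_{n+1})$, its normal component vanishes on the boundary of every tile of $\cT_{\lambda^n}$.
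\end{definition}

Nothing is required of the tracer, so this class contains the flows of \cite{CS1} and \cite{CS2}. If $T_1=\infty$, every admissible field is cellular. For $Q\in\cT_{\lambda^n}$, the function $\one_Q$ is a stationary solution after time $T_n$. By uniqueness $Q$ is invariant, and hence
\begin{equation}\label{frozen}
\textstyle\int_Q\rho(t)\ \text{ is constant for }t\ge T_n .
\end{equation}

\section{Main results and outline of the proof}\label{s:main}

\begin{mainthm}
Let $s>1$, $1\le p\le\infty$, $U>0$, and let a schedule be given.
\begin{itemize}
\item[(i)] For every datum $\bar\rho$ there are $c,C>0$, depending only on $\bar\rho,s,p,\kappa$, such that every $U$-admissible cellular field satisfies
\begin{equation}\label{mainlow}
\mix(\rho(t))\ge c\exp(-CU\Lambda(t))\qquad\text{for all }t<T_\infty .
\end{equation}
If one of the mixing scales tends to zero along a sequence $t_k\to T_\infty$, then $CU\mu\ge\log(1/\lambda)$. The constant $C$ is the same for all data with values $\pm1$.
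\item[(ii)] There are $c_*,C_*>0$, depending only on $s,p,\lambda$, with the following property. If $U\mu>C_*$, then there exist a $U$-admissible cellular field, a mean-free datum $\bar\rho:\cQ\to\{-1,1\}$ and a constant $C'$ such that
\begin{equation}\label{mainup}
\mix(\rho(t))+\|\rho(t)\|_\flat\le C'\exp(-c_*U\Lambda(t))\qquad\text{for all }t\ge0 .
\end{equation}
At each time the field is smooth and vanishes near the boundaries of the cells. If $T_n<\infty$, then $\rho(T_n)$ is mean-free on every tile of $\cT_{\lambda^n}$.
\end{itemize}
\end{mainthm}

For geometric time steps, the examples in (ii) meet all the requirements of \cite[Section 4]{CS1} except the one that forbids mixing too well.

\begin{corollary}[Geometric time steps]\label{geom}
Let $T_n=\sum_{i<n}\tau^i$.
\begin{itemize}
\item[(i)] If $\tau<\lambda^{1-s}$, no cellular field mixes any datum.
\item[(ii)] If $\tau=\lambda^{1-s}$, then \eqref{mainlow} and \eqref{mainup} hold with $\Lambda(t)\simeq\log t$ for large $t$. The optimal rate is polynomial.
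\item[(iii)] If $\tau>\lambda^{1-s}$, then for every $U>0$ the optimal rate is $\exp(-cUt^\gamma)$, up to the value of $c$, where
\[
\gamma=1-(s-1)\frac{\log(1/\lambda)}{\log\tau}\in(0,1).
\]
\item[(iv)] Under the hypotheses of the Main Theorem of \cite{CS1}, both mixing scales satisfy $\mix(\rho(T_n))\ge cT_n^{-1/(s-1)}$ for $n\ge1$.
\end{itemize}
\end{corollary}

The exponent in (iv) matches the upper bound in \cite[Appendix B]{CS1}.

\begin{remark}[sub-exponential rates]
If all $T_n$ are finite and $T_\infty=\infty$, then $\Lambda(t)=o(t)$, which recovers the theorem of \cite{CS2}. Conversely, let $0\le\omega(t)=o(t)$. Choose finite times $T_n\ge n^2\lambda^{n(1-s)}$ such that $n\,\omega(t)\le\lambda^{n(s-1)}t$ for $t\ge T_n$. Since $\Lambda(t)\ge t\,\ell(t)^{s-1}$, we have $\mu=\infty$ and $\omega=o(\Lambda)$. Thus some cellular flow mixes faster than $e^{-\omega(t)}$. Taking instead $T_1=\infty$ gives exponential mixing in $\cQ$ for all $s$ and $p$.
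\end{remark}

The next theorem replaces the hypotheses of \cite{CS1} on the whole evolution by a hypothesis on the datum alone.

\begin{definition}[Unmixed at the wall]\label{defwall}
A datum is \emph{unmixed at the wall} if there are $\kappa'>\kappa$ and $A\ge1$ such that, for all small $h$, the layer $\{x\in\cQ:\dist(x,\partial\cQ)<h\}$ contains at least $1/(Ah)$ disjoint balls $B$ of radius at least $h/A$ with $|\fint_B\bar\rho|\ge\kappa'$.
\end{definition}

\begin{theorem}[Polynomial bounds without cells]\label{wall}
Let $\beta=s-1-1/p$.
\begin{itemize}
\item[(i)] Let $\beta>0$, and let $\bar\rho$ be unmixed at the wall. This holds, in particular, for every $\bar\rho\in BV(\cQ;\{-1,1\})$. Then every $U$-admissible field satisfies, for all $t\ge0$,
\begin{equation}\label{walllow}
\cG(\rho(t))\ge c(1+Ut)^{-\frac1\beta},\qquad\|\rho(t)\|_{\dot H^{-1}}\ge c(1+Ut)^{-\frac3{2\beta}},
\end{equation}
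where $c=c(\bar\rho,s,p,\kappa)>0$.
\item[(ii)] The exponents and the threshold are optimal. There is a mean-free datum with values $\pm1$, unmixed at the wall, for which some $U$-admissible field achieves the rates \eqref{walllow} if $\beta>0$, and mixes faster than every power of $t$ if $\beta\le0$.
\end{itemize}
\end{theorem}

\begin{remark}[prescribed data]
Our examples are obtained by a probabilistic argument, and the datum is built together with the flow. Theorem~\ref{wall} shows that for $\beta>0$ a binary datum mixed faster than polynomially cannot have finite perimeter. We do not determine the optimal rate for each prescribed datum. In particular, we do not prove that \eqref{walllow} is attained by a $BV$ datum.
\end{remark}

The proof of part (ii) of the Main Theorem has three steps.
\begin{itemize}
\item[(a)] We find a smooth random flow that preserves a disc in each cell and decorrelates the tracer there exponentially fast.
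\item[(b)] We arrange such flows so that almost every particle eventually spends a fixed fraction of its time in the discs.
\item[(c)] We repair the datum infinitely often, on sets of summable measure. This takes care of the exceptional particles, and of the averages on the discs, which the flows in (a) do not change.
\end{itemize}

\section{Scaling analysis and minimal cost}\label{s:cost}

\subsection{A Poincar\'e inequality on the grid}
Extend $\cT_h$ periodically to the plane. For a tile $Q$, let $Q^*$ be the concentric open square of side $(2m+1)h$. Let $M_h$ be the maximal operator over balls of radius at most $h$.

\begin{lemma}\label{poincare}
Let $u\in W^{s,p}(\R^2;\R^2)$ and let $\mathcal F$ be a finite family of tiles. Suppose that for each $Q\in\mathcal F$, each component of $u$ has zero trace in $Q^*$ on $m$ parallel grid lines crossing $Q^*$. Then
\[
\sum_{Q\in\mathcal F}\int_Q\Big(M_h|\nabla u|+\frac{|u|}h\Big)\le C(s,p)\,h^{s-1}\,(h^2\#\mathcal F)^{1-\frac1p}\,\|u\|_{\dot W^{s,p}} .
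\]
\end{lemma}

\begin{proof}
Consider one component $f$, first on a tile of side $1$. By the Poincar\'e inequality there is a polynomial $P$ of degree less than $m$ with $\|f-P\|_{W^{s,p}(Q^*)}\le C\|f\|_{\dot W^{s,p}(Q^*)}$. By the trace inequality, the $L^1$ norm of $P$ on the $m$ segments obeys the same bound. This is a norm on polynomials of degree less than $m$, so $\|f\|_{W^{s,p}(Q^*)}\le C\|f\|_{\dot W^{s,p}(Q^*)}$.

Since $s>1$, the space $W^{s,p}(Q^*)$ embeds in $W^{1,q}(Q^*)$ for some $q>1$, even when $p=1$. The maximal inequality in $L^q$ and scaling therefore give
\[
\int_Q\Big(M_h|\nabla u|+\frac{|u|}h\Big)\le Ch^{s+1-\frac2p}\|u\|_{\dot W^{s,p}(Q^*)} .
\]
The squares $Q^*$ have bounded overlap, and we conclude by H\"older's inequality.
\end{proof}

\subsection{Proof of part (i) of the Main Theorem}
We use the following standard estimate \cite[Appendix A]{CDL}. If $u\in W^{1,1}(\R^2)$, then for $x,y$ outside a null set and $|x-y|\le h$,
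\[
|u(x)-u(y)|\le C|x-y|\big(M_h|\nabla u|(x)+M_h|\nabla u|(y)\big).
\]
Take $C\ge1$ and $h=\ell(r)$. Set $g_r=C(M_h|\nabla u(r)|+|u(r)|/h)$, with $g_r=\infty$ on the null set. Then
\[
|u(r,x)-u(r,y)|\le|x-y|\big(g_r(x)+g_r(y)\big)\qquad\text{for all }x\ne y .
\]
The first component of a cellular field vanishes on the vertical grid lines, and the second on the horizontal ones. Only $O(h^{-2})$ tiles meet the support of $g_r$. Lemma~\ref{poincare} thus yields $\|g_r\|_1\le C_1U\ell(r)^{s-1}$, and the function $G(x)=\int_0^tg_r(X_rx)\,dr$ satisfies $\|G\|_1\le C_1U\Lambda(t)$.

Let $\kappa'=(1+\kappa)/2$ and $\alpha_0=|\{|\bar\rho|>\kappa'\}|>0$. By the Lebesgue differentiation and Vitali covering theorems, there are finitely many disjoint balls in $\cQ$, of total area at least $\alpha_0/2$, on which $|\fint\bar\rho|\ge\kappa'$. Lemma~\ref{lower}(ii) provides a Lipschitz function $\varphi$, vanishing outside $\cQ$, with $|\varphi|\le1$ and
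\[
\int\bar\rho\varphi\ge\kappa\|\varphi\|_1+\eta,\qquad\eta=(1-\kappa)\alpha_0/8 .
\]

Put $M=8C_1U\Lambda(t)/\eta$. Let $E$ be the set of $x$ with $G(x)\le M$ whose trajectory is an integral curve of $u$. Then $|\R^2\setminus E|\le\eta/8$, and Gronwall's lemma gives $|x-y|\le e^{2M}|X_tx-X_ty|$ for $x,y\in E$. Hence $\varphi\circ X_t^{-1}$ extends from $X_t(E)$ to a function $\psi$ on $\R^2$ with $|\psi|\le1$ and $\Lip\psi\le e^{2M}\Lip\varphi$. We have $\|\psi\circ X_t-\varphi\|_1\le\eta/4$ and $|\{\psi\ne0\}|\le2$, so
\begin{equation}\label{transported}
\int\rho(t)\psi\ge\kappa\|\psi\|_1+\frac\eta2,\qquad\|\nabla\psi\|_1+\|\nabla\psi\|_2\le4e^{2M}\Lip\varphi .
\end{equation}
Lemma~\ref{lower}(i) now gives \eqref{mainlow} with $C=16C_1/\eta$. For data with values $\pm1$ we have $\alpha_0=1$, so $C$ does not depend on the datum.

Suppose that $\mix(\rho(t_k))\to0$ with $t_k\to T_\infty$. We may assume that all $T_n$ are finite, since otherwise $\mu=\infty$. For either scale, every weak-$*$ limit point of $\rho(t_k)$ is bounded by $\kappa$ in modulus. By \eqref{frozen}, $|\fint_Q\rho(T_n)|\le\kappa$ for all $Q\in\cT_{\lambda^n}$. Take $\psi$ as above with $t=T_n$. Comparing $\psi$ with its averages on the tiles gives
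\[
\int\rho(T_n)\psi\le\kappa\|\psi\|_1+C\lambda^n\|\nabla\psi\|_1 .
\]
Together with \eqref{transported}, this shows that $\lambda^n\ge c\exp(-CU\Lambda(T_n))$. Letting $n\to\infty$, we obtain $CU\mu\ge\log(1/\lambda)$. \qed

\subsection{Proof of Corollary~\ref{geom}}
We have $\Lambda(T_n)=\sum_{i<n}(\tau\lambda^{s-1})^i$. In cases (i), (ii) and (iii), $\mu$ equals $0$, $1$ and $\infty$ respectively. In case (ii), $\Lambda(T_n)=n\simeq\log T_n$. In case (iii), $\Lambda(T_n)\simeq\tau^{n\gamma}\simeq T_n^\gamma$. So these three claims follow from the Main Theorem.

In the setting of \cite{CS1}, $\rho(T_n)$ is mean-free on each tile of $\cT_{\lambda^n}$. The datum is therefore mixed, by Lemma~\ref{upper}, and (i) forces $\tau\ge\lambda^{1-s}$. Hence $T_n\ge\lambda^{(1-s)(n-1)}$. Moreover, each tile contains a ball of radius at least $a\lambda^n/2$ on which $\fint\rho(T_n)\ge\kappa'$, with $a>0$ and $\kappa'>\kappa$ independent of $n$. Applying Lemma~\ref{lower} to all these balls at once gives $\mix(\rho(T_n))\ge c\lambda^n\ge c\lambda T_n^{-1/(s-1)}$. \qed

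\section{Basic building blocks}\label{s:blocks}

A \emph{unit field} is a smooth divergence-free field $v$, compactly supported in $\cQ$, with $\|v\|_{C^m}\le1$. Let $D=B(0,R)$ with $R=9/20$, so that $|D|>1/2$. Fix an integer $L\ge1$ such that the union $D'$ of the tiles of $\cT_{\lambda^L}$ contained in $D$ has area at least $1/2$.

\subsection{Stirring a disc}

\begin{lemma}\label{disc}
There are $\gamma_0>0$ and a random unit field, tangent to $\partial D$, whose time-one map $\phi$ satisfies
\[
\big\|\E\,F(\phi^{-1}x,\phi^{-1}y)\big\|_{L^2(D\times D)}\le e^{-\gamma_0}\|F\|_{L^2(D\times D)}
\]
for every mean-free $F\in L^2(D\times D)$.
\end{lemma}

\begin{proof}
Let $v_1,v_2,\dots$ enumerate the following fields, each multiplied by a positive constant so as to be a unit field.
\begin{itemize}
\item[(a)] The fields $\nabla^\perp(\zeta|x|^2)$ and $\nabla^\perp(\zeta(|x|^2-R^2)x_1)$, where $\zeta\in C_c^\infty(\cQ)$ equals $1$ near $\bar D$.
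\item[(b)] For each ball $B$ with rational center and radius and with $2\bar B\subset D$, the fields $\nabla^\perp(\zeta_BH)$ for $H\in\{x_1,\,x_2,\,|x|^2,\,x_1x_2\}$. Here $\zeta_B\in C_c^\infty(2B)$ equals $1$ on $B$.
\end{itemize}
All of them are tangent to $\partial D$. The random field is $\sigma v_k$, where $k$ is chosen with probability $2^{-k}$ and $\sigma$ is independent and uniform in $[-1,1]$. Let $\phi_k^\sigma$ be the flow of $v_k$, and define the unitary operators $V_k^\sigma F(x,y)=F(\phi_k^\sigma x,\phi_k^\sigma y)$. Since $\sigma$ is symmetric, the operator in the statement is $P=\E V_k^\sigma$. If the lemma fails, there are mean-free $F_n$ with $\|F_n\|=1$ and $\|PF_n\|\to1$.

\emph{Step 1: Almost invariance.} We have $\E\|V_k^\sigma F_n-PF_n\|^2=1-\|PF_n\|^2\to0$. Fix $k$ and put $a_n(\sigma)=\|V_k^\sigma F_n-F_n\|$. Then $\iint_{[-1,1]^2}a_n(\sigma-\sigma')\,d\sigma\,d\sigma'\to0$, and so $\int_{-1}^1a_n\to0$. Averaging the inequality $a_n(\sigma)\le a_n(\sigma')+a_n(\sigma-\sigma')$ over $|\sigma'|\le\frac12$ shows that $a_n\to0$ uniformly on $[-\frac12,\frac12]$. By the same inequality, $a_n\to0$ uniformly on bounded sets.

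Let $Z$ be the closure in $\bar D\times\bar D\times S^1$ of the set of triples $(x,y,\frac{y-x}{|y-x|})$ with $x\ne y$. Each $\phi=\phi_k^\sigma$ acts continuously on $Z$. Over the diagonal, the action is
\[
(x,e)\mapsto\big(\phi x,\ \nabla\phi(x)e/|\nabla\phi(x)e|\big).
\]
Along a subsequence, the measures $F_n^2\,dx\,dy$ converge weakly to a probability measure $\nu$ on $Z$. It is invariant under every $\phi_k^\sigma$, because $\|(V_k^\sigma F_n)^2-F_n^2\|_1\le2a_n(\sigma)$.

\emph{Step 2: No mass on the boundary.} The restriction to $\partial D$ of the $x$-marginal of $\nu$ is invariant under both flows in (a). The first is a rotation, so this measure is a multiple of arclength. The second field is a multiple of $x_1x^\perp$ on $\partial D$ and does not preserve arclength. Hence $\nu(\{x\in\partial D\})=0$, and likewise $\nu(\{y\in\partial D\})=0$.

\emph{Step 3: No mass on the diagonal.} The restriction of $\nu$ to $\{x=y\in D\}$ is an invariant measure $\tilde\nu$ on $D\times S^1$. Let $B$ be a ball in (b), and let $v$ be one of its four fields. On $B$ the matrix $\nabla v$ is constant, and it induces a vector field $Y_v$ on $S^1$. For $a\in C_c^\infty(B)$ and $b\in C^\infty(S^1)$, invariance gives
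\[
\int\big[(v\cdot\nabla a)\,b+a\,Y_vb\big]\,d\tilde\nu=0 .
\]
For the two translations $Y_v=0$, so $\tilde\nu=dx\otimes\nu_0$ on $B\times S^1$ for some finite measure $\nu_0$. For the other two fields, the first term then integrates to zero because $\operatorname{div}v=0$. Hence $\nu_0$ is invariant under rotations and under the action of the matrices $\operatorname{diag}(e^\sigma,e^{-\sigma})$ on directions. This forces $\nu_0=0$. The balls $B$ cover $D$, so $\tilde\nu=0$.

\emph{Step 4: Conclusion.} Let $x_0\ne y_0$ be points of $D$. Choose balls $B\ni x_0$ and $B'\ni y_0$ in (b) with $2B\cap2B'=\emptyset$. Near $(x_0,y_0)$, every small translation of $\R^4$ is a composition of four maps $\phi_k^\sigma\times\phi_k^\sigma$, with four fixed indices $k$ and with $\sigma$ bounded. By Step 1, on a small ball $O$ around $(x_0,y_0)$ we have $\iint_{O\times O}|F_n(z)-F_n(z')|^2\,dz\,dz'\to0$.

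The set $\{(x,y)\in D\times D:x\ne y\}$ is connected. Therefore a subsequence of $F_n$ converges to a constant in $L^2$ on its compact subsets. By Steps 2 and 3, no mass of $F_n^2$ escapes from this set, so the convergence holds in $L^2(D\times D)$. The limit is a constant with mean zero and norm one, a contradiction.
\end{proof}

\subsection{Moving the rest of the cell into the disc}

\begin{lemma}\label{swap}
There are $\alpha,C>0$ such that, for every $N\ge1$, some time-dependent unit field on $[0,N]$ has a time-$N$ map $\Phi$ with
$|\{x\in\cQ\setminus D:\Phi x\notin D\}|\le CN^{-\alpha}$.
\end{lemma}

\begin{proof}
Since $|D'|\ge1/2$, some permutation of $\cT_{\lambda^L}$ sends every tile outside $D'$ into $D'$. It is a product of a fixed number of transpositions of adjacent tiles. It suffices to realize, for each large integer $k$, the half-turn of a rectangle outside a set of area $O(1/k)$, by a field supported in the rectangle, in bounded time, and with $C^m$ norm at most $Ck^C$. Indeed, we can then concatenate these fields and slow them down to unit fields, taking $k$ comparable to a small power of $N$.

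After an affine change of variables, the rectangle is $(-1,1)^2$. Let $H=(x_1^{2k}+x_2^{2k})^{1/k}$. The set $\{H<1\}$ lies in this square and has area $\omega\in[4\cdot2^{-1/k},4]$. Since $H$ is homogeneous of degree two, the orbit of $\nabla^\perp H$ on $\{H=r\}$ has period $\frac d{dr}|\{H<r\}|=\omega$. Since $H$ is even, the flow at time $\omega/2$ is $x\mapsto-x$.

Take the field $\chi(H)\nabla^\perp H$, where $\chi$ is a standard cutoff equal to $1$ on $[\frac1k,1-\frac1k]$ and supported in $[\frac1{2k},1-\frac1{2k}]$. It performs the half-turn outside a set of area $O(1/k)$. On its support, $|x|^2\ge1/(4k)$ and $|\nabla^i(H^k)|\le C_ik^i|x|^{-i}H^k$. So the derivatives of $\log H$, and hence those of the field, are bounded by powers of $k$.
\end{proof}

\section{Construction of an optimal mixer}\label{s:constr}

In this section we prove part (ii) of the Main Theorem.

\subsection{The velocity field}
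We measure time with the clock $\theta(t)=U\Lambda(t)/C_0$. During generation $n$ we use fields of the form
\begin{equation}\label{rescale}
u(t,x)=\theta'(t)\,\lambda^n\,v\Big(\theta(t),\frac{x-x_Q}{\lambda^n}\Big)\qquad\text{for }x\in Q\in\cT_{\lambda^n},
\end{equation}
where $v$ is a time-dependent unit field, the same in all tiles. Then $\|\nabla^iu\|_\infty\le\theta'\lambda^{n(1-i)}$ for $i\le m$. By interpolation, $\|u\|_{\dot W^{s,p}}\le C_0\theta'\lambda^{n(1-s)}=U$ for a suitable $C_0=C_0(s,p)$. Thus $u$ is $U$-admissible and cellular.

Put $b=\gamma_0/(192L)$. Choose $K\ge18L$ such that
\begin{equation}\label{K}
(4^6\lambda^{-4})^{1/K}\le e^{b/2},
\end{equation}
and let $C_*=C_0K$. The hypothesis $U\mu>C_*$ gives $\theta(T_n)\ge Kn$ for large $n$. In particular $T_\infty=\infty$ and $\theta(t)\to\infty$.

Define $t_j$ by $\theta(t_j)=2^j$, let $I_j=[t_j,t_{j+1})$, and write $W=2^j$ for the clock length of $I_j$. Fix a large $j_0$, and let $u=0$ before $t_{j_0}$. For $j\ge j_0$, each generation $n$ that meets $I_j$ satisfies $n\le2W/K$. So there are at most $3W/K$ such generations.

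A \emph{run} of length $N$ consists of $N$ copies of the random field of Lemma~\ref{disc}, each used in \eqref{rescale} for one unit of the clock. All copies in all runs are independent. A \emph{swap} of length $N$ is the field of Lemma~\ref{swap}, used in the same way. Let $D_n$ and $D_n'$ be the unions of the rescaled copies of $D$ and $D'$ in the tiles of $\cT_{\lambda^n}$. A run in generation $n$ preserves each disc of $D_n$, and it preserves the complement of $D_n$. A particle is \emph{active} in such a run if it lies in $D_n$.

\begin{lemma}\label{protocol}
For $j\ge j_0$ one can place in $I_j$, at deterministic times, at most $6W/K$ runs and some swaps, with $u=0$ otherwise, so that the following holds. Let $S_j\subset\cQ$ be the set of initial positions of the particles that are active in runs in $I_j$ of total length at least $W/(12L)$. Then $|\cQ\setminus S_j|\le Cj^{-2}$ for every realization.
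\end{lemma}

\begin{proof}
Let $w_n$ be the clock length of the part of generation $n$ that lies in $I_j$. Call this generation \emph{long} if $w_n\ge W/j^2$, and \emph{short} otherwise. There are at most $j^2$ long generations.

\emph{Case 1: The long generations have total length at least $W/2$.} In each of them we perform a run, a swap and another run, each of length $N_n=\lfloor w_n/3\rfloor$. Outside a set of area $CN_n^{-\alpha}$, every particle is active in at least one of the two runs. Now $\sum N_n\ge W/6-j^2\ge W/12$, and the exceptional sets have total area at most $Cj^2(W/j^2)^{-\alpha}\le Cj^{-2}$.

\emph{Case 2: The short generations have total length at least $W/2$.} Those in some residue class modulo $L$ have total length at least $W/(2L)$. In each of these we perform one run, of length $N_n=\lfloor w_n\rfloor$. Then
\[
N:=\sum N_n\ge\frac W{2L}-\frac{3W}K\ge\frac W{3L}.
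\]
The set $D_n'$ is a union of tiles of $\cT_{\lambda^{n+L}}$, so the later runs in $I_j$ preserve it. Hence a particle whose position $z$ at time $t_{j+1}$ lies in $D_n'$ was active in the run of generation $n$.

Membership of $z$ in $D_n'$ is determined by the digits $n+1,\dots,n+L$ of $z_1+\frac12$ and $z_2+\frac12$ in base $1/\lambda$. These sets are therefore independent under Lebesgue measure on $\cQ$, and each has measure at least $1/2$. By Chebyshev's inequality,
\[
\Big|\Big\{z:\sum N_n\one_{D_n'}(z)<N/4\Big\}\Big|\le\frac{4\sum N_n^2}{N^2}\le\frac{4W}{j^2N}\le\frac{12L}{j^2}.
\]
Since the flow preserves measure, the claim follows.
\end{proof}

This defines the random field $u$. Let $X_t$ be its flow, and write $\cX_tf=f\circ X_t^{-1}$.

\subsection{Decorrelation on one interval}
For a random function $f\in L^2(\cQ)$, put
\[
\tn f=\sup_{\|\xi\|_2\le1}\big(\E\langle f,\xi\rangle^2\big)^{1/2},\qquad R_f(x,y)=\E f(x)f(y),
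\]
where the supremum is over deterministic $\xi$. Then $\tn\cdot$ is a norm, and
\begin{equation}\label{N1}
\tn f^2\le\|R_f\|_{L^2(\cQ\times\cQ)}\le\E\|f\|_2^2 .
\end{equation}
Let $B$ be a random linear contraction of $L^2(\cQ)$ that is independent of $f$. Conditioning on $B$, and using $R_{Bf}=\E(B\otimes B)R_f$, we get
\begin{equation}\label{N2}
\tn{Bf}\le\tn f,\qquad\|R_{Bf}\|_2\le\|R_f\|_2 .
\end{equation}
Also $\tn{\vartheta f}\le\tn f$ for every random scalar $\vartheta\in[0,1]$, whether or not it is independent of $f$.

\begin{lemma}\label{block}
Let $j\ge j_0$, and let $f$ be a random function with $|f|\le1$ such that $\hat f=\cX_{t_j}f$ is independent of the runs in $I_j$. Then $\one_{S_j}f=g+e$, where $g$ and $e$ are determined by $f$ and by the flow up to time $t_{j+1}$, and
\[
\tn{\cX_{t_{j+1}}g}\le e^{-4bW},\qquad\big(\E\|e\|_\infty^2\big)^{1/2}\le e^{bW}\tn{\hat f}.
\]
\end{lemma}

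\begin{proof}
Let there be $k\le6W/K$ runs in $I_j$, with lengths $N_i$ and generations $n_i$. Transport across $I_j$ is the operator $M_k\Sigma_k\cdots M_1\Sigma_1$. Here $M_i$ is transport by the $i$-th run, and $\Sigma_i$ is transport by the swap just before it, or the identity if there is none.

Let $E_i$ be multiplication by $\one_{D_{n_i}}$. Let $\Pi_i$ replace a function by its mean on each disc of $D_{n_i}$, and by zero elsewhere. For $\Gamma\subset\{1,\dots,k\}$, define
\[
A_\Gamma=M_kJ_k\Sigma_k\cdots M_1J_1\Sigma_1,\qquad J_i=\begin{cases}E_i-\Pi_i&\text{if }i\in\Gamma,\\ 1-E_i&\text{if }i\notin\Gamma.\end{cases}
\]
Define $A_\Gamma'$ in the same way, with $E_i$ in place of $E_i-\Pi_i$. The operator $A_\Gamma'$ transports exactly the particles whose set of active runs is $\Gamma$. Therefore
\[
\cX_{t_{j+1}}(\one_{S_j}f)=\sum_\Gamma A_\Gamma'\hat f,
\]
where the sum runs over the sets $\Gamma$ with $\sum_{i\in\Gamma}N_i\ge W/(12L)$. Define $g$ by $\cX_{t_{j+1}}g=\sum_\Gamma A_\Gamma\hat f$, over the same sets, and let $e=\one_{S_j}f-g$.

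The $J_i$ are orthogonal projections, so by \eqref{N2} no factor of $A_\Gamma$ increases $\|R\|_2$. Let $i\in\Gamma$. The function to which $M_i$ is applied is independent of $M_i$, is supported in $D_{n_i}$, and is mean-free on each disc. Its correlation $R$ is thus mean-free on every product of two discs. Each step of the run preserves this property. Since the same map acts in all tiles, Lemma~\ref{disc} applies on each such product, and each step multiplies $\|R\|_2$ by at most $e^{-\gamma_0}$. By \eqref{N1},
\[
\tn{A_\Gamma\hat f}\le e^{-\gamma_0W/(24L)}=e^{-8bW}.
\]
There are at most $2^k\le e^{bW}$ sets $\Gamma$, by \eqref{K}, and the first estimate follows.

For the second estimate, telescope $A_\Gamma'-A_\Gamma$ into a sum over $i\in\Gamma$. The $i$-th term is $B_i'\Pi_iB_i$. Here $B_i$ consists of the factors of $A_\Gamma$ to the right of $J_i$, and is a contraction of $L^2$ independent of $\hat f$. The operator $B_i'$ consists of the factors of $A_\Gamma'$ to the left of $E_i$, and is a contraction of $L^\infty$. There are $\lambda^{-2n_i}$ discs $\Delta$ in $D_{n_i}$, each of area at least $\lambda^{2n_i}/2$. Hence, by \eqref{N2},
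\[
\E\|\Pi_iB_i\hat f\|_\infty^2\le\sum_\Delta\E\Big|\fint_\Delta B_i\hat f\Big|^2\le2\lambda^{-4n_i}\tn{\hat f}^2 .
\]
Summing over $i$ and $\Gamma$, we get $(\E\|e\|_\infty^2)^{1/2}\le2k2^k\lambda^{-4W/K}\tn{\hat f}$. By \eqref{K}, the prefactor is at most $2e^{bW/2}\le e^{bW}$.
\end{proof}

\subsection{The initial datum}
Choose $h_j\le\frac12e^{-4b2^j}$ with $1/h_j$ an integer. Let $\omega_j$ be a random function that is constant on each tile of $\cT_{h_j}$, with independent values uniform in $[-1,1]$. We take the $\omega_j$ independent of each other and of the flow. For $|g|\le1$, let $[g]_j$ equal $1$ where $g>\omega_j$, and $-1$ elsewhere.

Suppose that the pair $(g,\xi)$ is independent of $\omega_j$. Given this pair, $[g]_j-g$ has mean zero, is bounded by $2$, and is independent on different tiles. Therefore
\begin{equation}\label{noise}
\E\langle[g]_j-g,\xi\rangle^2\le4\,\E\sum_{Q\in\cT_{h_j}}\Big(\int_Q|\xi|\Big)^2\le4h_j^2\,\E\|\xi\|_2^2 .
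\end{equation}

We now construct random functions $f_j:\cQ\to\{-1,1\}$, determined by the flow before $t_j$ and by the $\omega_i$ with $i<j$, such that
\begin{equation}\label{induct}
\tn{\cX_{t_j}f_j}\le2e^{-2b2^j}.
\end{equation}
By \eqref{noise}, we can start with $f_{j_0}=[0]_{j_0-1}$. Given $f_j$, write $\one_{S_j}f_j=g_j+e_j$ as in Lemma~\ref{block}. Put $\vartheta_j=(1+\|e_j\|_\infty)^{-1}$, so that $|\vartheta_jg_j|\le1$, and define
\[
f_{j+1}=[\vartheta_jg_j]_j,\qquad z_j=f_{j+1}-\vartheta_jg_j,\qquad d_j=\vartheta_jg_j-\one_{S_j}f_j .
\]
Lemma~\ref{block} and \eqref{noise} give $\tn{\cX_{t_{j+1}}f_{j+1}}\le e^{-4b2^j}+2h_j$, which proves \eqref{induct} for $j+1$. Since $\|d_j\|_\infty\le2\|e_j\|_\infty$, we also have
\begin{equation}\label{recursion}
f_{j+1}=\one_{S_j}f_j+d_j+z_j,\qquad\big(\E\|d_j\|_\infty^2\big)^{1/2}\le4e^{-b2^j}.
\end{equation}

At a point of $S_j$, the sign of $f_{j+1}-f_j$ is prescribed by $f_j$, and its mean over $\omega_j$ is $d_j$. So the mean of $|f_{j+1}-f_j|$ over $\omega_j$ is $|d_j|$ there. By Lemma~\ref{protocol},
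\[
\E\|f_{j+1}-f_j\|_1\le Cj^{-2}+4e^{-b2^j}.
\]
Hence $f_j$ converges almost surely in $L^1(\cQ)$ to a function $\bar\rho$ with values $\pm1$. Let $\rho(t)=\cX_t\bar\rho$.

\subsection{Decay of the mixing scales}
Although $\bar\rho$ depends on the entire flow, we claim that
\begin{equation}\label{meansquare}
\tn{\rho(t)}\le Ce^{-bW}\qquad\text{for }t\in I_j .
\end{equation}
Fix $J>j$. Let $\chi_i$ be the indicator function of $S_i\cap\dots\cap S_{J-1}$, with $\chi_J=1$. Iterating \eqref{recursion} gives
\[
f_J=\chi_jf_j+\sum_{i=j}^{J-1}\chi_{i+1}(d_i+z_i).
\]
The function $\cX_t(\chi_jf_j)$ is obtained from $\cX_{t_j}f_j$ by multiplying by $\chi_j\circ X_{t_j}^{-1}$ and then transporting from $t_j$ to $t$. Both operations are contractions that depend only on the flow after $t_j$, so \eqref{N2} and \eqref{induct} apply. The terms with $d_i$ are bounded by \eqref{N1} and \eqref{recursion}. For the terms with $z_i$ we use \eqref{noise} with the test function $\chi_{i+1}\,(\xi\circ X_t)$, which depends only on the flow. Altogether,
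\[
\tn{\cX_tf_J}\le2e^{-2b2^j}+\sum_{i\ge j}\big(4e^{-b2^i}+2h_i\big)\le Ce^{-bW}.
\]
Letting $J\to\infty$ proves \eqref{meansquare}.

Now let $1/h=\lceil e^{bW/8}\rceil$. Choose at most $2Wh^{-2}$ times in $I_j$ such that every $t\in I_j$ is within $h^2$ of one of them on the clock. For each chosen time and each $Q\in\cT_h$, estimate \eqref{meansquare} gives
\[
\mathbb P\Big(\Big|\fint_Q\rho(t)\Big|>h\Big)\le Ch^{-4}e^{-2bW}.
\]
The sum over all chosen times and all tiles is at most $CWh^{-8}e^{-2bW}\le CWe^{-bW}$, which is summable in $j$. By the Borel--Cantelli lemma, we can fix a realization for which none of these events occurs for large $j$.

Since $\|u\|_\infty\le\theta'$, we have $|\frac d{dt}\fint_Q\rho|\le4\theta'/h$. Thus, for large $j$,
\[
\Big|\fint_Q\rho(t)\Big|\le5h\qquad\text{for all }t\in I_j\text{ and }Q\in\cT_h .
\]
Letting $j\to\infty$ shows that $\bar\rho$ is mean-free. Lemma~\ref{upper} gives $\|\rho(t)\|_\flat\le Ch\le Ce^{-b\theta(t)/16}$ for large $t$, while $\|\rho(t)\|_\flat\le C$ at all times. This proves \eqref{mainup} with $c_*=b/(16C_0)$. Finally, $\rho(t)$ tends weakly to zero, so by \eqref{frozen} $\rho(T_n)$ is mean-free on the tiles of $\cT_{\lambda^n}$. \qed

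\section{The effect of the wall}\label{s:wall}

\subsection{Proof of Theorem~\ref{wall}(i)}
Let $1/h$ be a large integer, and let $\Omega_h$ be the layer in Definition~\ref{defwall}. It is covered by at most $4/h$ tiles of $\cT_h$. Each of them satisfies the hypothesis of Lemma~\ref{poincare}, because $u$ vanishes outside $\cQ$. Hence
\[
\int_{\Omega_h}|u(t)|\le CUh^{s+1-\frac1p}=CUh^{2+\beta}.
\]
Lemma~\ref{lower}(ii) provides $\psi$, vanishing outside $\Omega_h$, with $|\nabla\psi|\le C/h$ and $\int\bar\rho\psi\ge\kappa\|\psi\|_1+c_1h$. By \eqref{cauchy},
\[
\Big|\int(\rho(t)-\bar\rho)\psi\Big|\le\int_0^t\!\!\int|u||\nabla\psi|\le CUt\,h^{1+\beta}.
\]
Choose $h$ comparable to a small multiple of $(1+Ut)^{-1/\beta}$. Then \eqref{test} holds for $\rho(t)$ with $\eta=c_1h/2$. Since $\|\nabla\psi\|_1\le C$ and $\|\nabla\psi\|_2\le Ch^{-1/2}$, Lemma~\ref{lower}(i) gives \eqref{walllow}.

It remains to check the claim about $\bar\rho\in BV(\cQ;\{-1,1\})$. For almost every $z\in\partial\cQ$ there is a number $\rho^*(z)$ with $\fint_{B(z,r)\cap\cQ}|\bar\rho-\rho^*(z)|\to0$ as $r\to0$ \cite[Section 5.3]{EG}, and necessarily $|\rho^*(z)|=1$. Let $\nu$ be the inner normal to one side of $\cQ$. There are then $h_0>0$ and a subset $Z$ of this side, of length $l>0$ and away from the corners, such that
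\[
\Big|\fint_{B(z+h\nu/2,\,h/2)}\bar\rho\Big|\ge\frac{1+\kappa}2\qquad\text{for }z\in Z,\ h<h_0 .
\]
A maximal $h$-separated subset of $Z$ has at least $l/(2h)$ points, and the corresponding balls are disjoint. \qed

\subsection{Proof of Theorem~\ref{wall}(ii)}
Apply the construction of Section~\ref{s:constr} with $T_1=\infty$ and $\theta(t)=t$. It gives a time-dependent unit field $v$ and a solution $\varrho$ with values $\pm1$ such that $\|\varrho(t)\|_\flat\le Ce^{-ct}$.

For $k\ge2$, let $\mathcal W_k$ consist of the tiles of $\cT_{2^{-k}}$ at distance exactly $2^{-k}$ from $\partial\cQ$. Then $\#\mathcal W_k\simeq2^k$, and these families together partition $\cQ$ up to a null set. Given nondecreasing Lipschitz functions $a_k$ with $a_k(0)=0$, define on each $Q\in\mathcal W_k$
\[
u(t,x)=a_k'(t)\,2^{-k}\,v\big(a_k(t),2^k(x-x_Q)\big),\qquad\rho(t,x)=\varrho\big(a_k(t),2^k(x-x_Q)\big).
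\]
By the Lebesgue differentiation theorem, $|\fint_B\varrho(0)|\ge(1+\kappa)/2$ for some ball $B\subset\cQ$. The copies of $B$ show that $\rho(0)$ is unmixed at the wall.

The tiles of $\mathcal W_k$ have total area at most $C2^{-k}$. Interpolation on each level and the triangle inequality therefore give
\begin{equation}\label{budget}
\|u(t)\|_{\dot W^{s,p}}\le C\sum_ka_k'(t)\,2^{k\beta}.
\end{equation}
By scaling, $|\int_Q\rho(t)\xi|\le C2^{-k}e^{-ca_k(t)}\|\nabla\xi\|_{L^1(Q)}$ for $Q\in\mathcal W_k$. We sum over the tiles, using the Cauchy--Schwarz inequality on each level for the second bound:
\[
\|\rho(t)\|_\flat\le C\sum_k2^{-k}e^{-ca_k(t)},\qquad\|\rho(t)\|_{\dot H^{-1}}\le C\sum_k2^{-3k/2}e^{-ca_k(t)}.
\]

If $\beta>0$, take $a_k(t)=((2^{-k\beta}t)^{1/2}-1)_+$. The sum in \eqref{budget} equals $\frac12\sum_{2^{k\beta}<t}(2^{k\beta}/t)^{1/2}$, which is bounded. The last two sums are dominated by the terms with $2^{k\beta}\simeq t$, so they are $O(t^{-1/\beta})$ and $O(t^{-3/(2\beta)})$. If $\beta\le0$, take $a_k(t)=t/k^2$. Then \eqref{budget} is again bounded, and both sums are $O(\exp(-c't^{1/3}))$. In both cases a linear change of time makes $u$ a $U$-admissible field, and Lemma~\ref{upper}(i) completes the proof. \qed

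\appendix
\section{Proofs of Lemmas~\ref{upper} and~\ref{lower}}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{upper}]
(i) The first inequality follows from $\|\nabla\xi\|_{L^1(\cQ)}\le\|\nabla\xi\|_{L^2(\cQ)}$. Testing with smooth approximations of the indicator function of a ball gives $|\int_{B(x,\epsilon)}\rho|\le2\pi\epsilon\|\rho\|_\flat$, and this implies the second.

(ii) We may assume that $\xi$ is mean-free on $\cQ$. Let $\xi_Q$ be its mean on $Q$. The Poincar\'e inequality, on the tiles and on $\cQ$, gives
\[
\int\rho\xi\le\sum_{Q\in\cT_h}\int_Q|\xi-\xi_Q|+5h\|\xi\|_{L^1(\cQ)}\le Ch\|\nabla\xi\|_{L^1(\cQ)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower}]
(i) The functional bound follows from the definition. Let $k_\epsilon$ be the normalized indicator function of $B(0,\epsilon)$. If $|\rho*k_\epsilon|\le\kappa$ everywhere, then
\[
\int\rho\psi=\int(\rho*k_\epsilon)\psi+\int\rho\,(\psi-\psi*k_\epsilon)\le\kappa\|\psi\|_1+\epsilon\|\nabla\psi\|_1 .
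\]
Hence $\epsilon\ge\eta/\|\nabla\psi\|_1$.

(ii) Let $\delta=(\kappa'-\kappa)/4$. On $B_i$, set $\psi=\pm\min\{1,\dist(\cdot,\partial B_i)/(\delta r)\}$, with the sign of $\int_{B_i}\rho$. The part of $B_i$ where $|\psi|<1$ has area at most $2\delta|B_i|$. Therefore $\int_{B_i}\rho\psi\ge(\kappa'-2\delta)|B_i|\ge\kappa\int_{B_i}|\psi|+2\delta|B_i|$, and we sum over $i$.
\end{proof}

\end{document}
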